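# The sharp comparison between Banyaga's Hofer-like norm and Hofer's norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed symplectic manifold, Banyaga's Hofer-like norm equals Hofer's norm on a ball about the identity in the Hamiltonian group. Globally, Hofer's norm is at most quadratic in Banyaga's. The quadratic rate is attained in every even dimension, so the two norms are in general not bi-Lipschitz equivalent. In those examples Hofer's metric extends to no right-invariant metric on $\mathrm{Symp}_0$. For surfaces of genus at least two we compute the exact asymptotic constant.

## 1. Introduction

Let $(M^{2n},\omega)$ be closed and connected. Put $G=\mathrm{Symp}_0(M,\omega)$, and let $\|\cdot\|$ be Hofer's norm on $\mathrm{Ham}\subset G$. Let $V=H^1(M;\mathbb R)$. The flux group $\Gamma\subset V$ is discrete [On]. A symplectic isotopy from the identity ends in Ham exactly when its flux lies in $\Gamma$. If its flux is zero, it is homotopic with fixed ends to a Hamiltonian isotopy [B1].

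Fix a Riemannian metric on $M$ and any norm $|\cdot|$ on $V$; Banyaga uses the $\ell^1$-norm of a basis. For $v\in V$, let $X_v$ be the vector field for which $\iota_{X_v}\omega$ is the harmonic representative of $v$. For a function $h$, define $\xi_h$ by $\iota_{\xi_h}\omega=dh$. Every symplectic isotopy is generated by a field $X_{v(t)}+\xi_{h_t}$, and its Hofer-like length is
$$\int_0^1\big(|v(t)|+\operatorname{osc}h_t\big)\,dt .$$
Let $e(\varphi)$ be the infimum of the lengths of isotopies from the identity to $\varphi$. Time reversal gives $e(\varphi)=e(\varphi^{-1})$, so $e$ is the symmetrized norm of [B2].

### Previous results

- Banyaga [B2] proved that $e$ is a norm, that Ham is $e$-closed, and that $e\le\|\cdot\|$ on Ham. He conjectured that the two norms are equivalent on Ham, and left open whether they are equal.
- Buss and Leclercq [BL] proved the conjecture in its topological sense: the two norms define the same topology on Ham. See also [T1].
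- Tchuiaga [T2] gave a criterion for equality and verified it in special cases, including flat tori. He obtained a bi-Lipschitz bound only under an additional boundedness hypothesis.
- Banyaga and Donato [BD] extended Hofer's metric to a right-invariant metric when the flux homomorphism has a continuous homomorphic section. Han [Ha] ruled out *bi-invariant* extensions for many manifolds.

### New results

**Theorem 1.** *For every closed $(M,\omega)$ there is $K\ge0$ such that*
$$e(\varphi)\le\|\varphi\|\le\max\{e(\varphi),\,Ke(\varphi)^2\}\qquad(\varphi\in\mathrm{Ham}).$$
*In particular, $e(\varphi)=\|\varphi\|$ whenever $Ke(\varphi)\le1$.*

The next theorem says that if Hofer's norm can be extended to $G$ at all, then Banyaga's construction extends it.

**Theorem 2.** *The following are equivalent.*

*(a) The norms $e$ and $\|\cdot\|$ are bi-Lipschitz equivalent on Ham.*

*(b) After $|\cdot|$ is multiplied by a large enough constant, $e=\|\cdot\|$ on all of Ham.*

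*(c) Some function $\nu:G\to[0,\infty)$ with $\nu(fg)\le\nu(f)+\nu(g)$ satisfies $\nu\ge\|\cdot\|$ on Ham.*

*These conditions hold if $\operatorname{rank}\Gamma\ge b_1(M)-1$.*

For $a,b\in V$ put
$$\langle a,b\rangle=n\int_M a\wedge b\wedge\omega^{n-1}\Big/\int_M\omega^n .$$
This is the mean value of $\omega(Y,X)$ for any symplectic fields with $[\iota_Y\omega]=a$ and $[\iota_X\omega]=b$.

Let $\Bbbk_b$ be the fraction field of $\mathbb Z_2[\pi_1(M)/\ker b]$, viewed as a local system. The dimensions of the groups $H_i(M;\Bbbk_b)$ are the Novikov Betti numbers of $b$. Call $b$ **essential** if they are not all zero, either on $M$ or after pullback to some connected finite cover. Nonzero multiples of an essential class are essential. We use two sufficient conditions.

- **(E1)** $\chi(M)\ne0$. Indeed, the alternating sum of the Novikov Betti numbers is $\chi(M)$.
- **(E2)** On some finite cover, $b$ is pulled back by a surjection of the fundamental group onto $\pi_1(\Sigma)$, where $\Sigma$ is a closed oriented surface of genus at least two. Indeed, the twisted $H_1$ of the cover surjects onto that of $\Sigma$, which is nonzero because $\chi(\Sigma)<0$.

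*Symplectically aspherical* means that $[\omega]$ and $c_1$ vanish on $\pi_2(M)$.

**Theorem 3.** *Let $M$ be symplectically aspherical. Let $f,g$ be the endpoints of symplectic isotopies with fluxes $a,b$, where $b$ is essential. Then*
$$\|[f,g]\|\ge|\langle a,b\rangle| .$$

For surfaces of genus at least two, Kawasaki, Kimura, Matsushita and Mimura [K1] proved that $[f,g]=\mathrm{id}$ implies $\langle a,b\rangle=0$. Higher-dimensional constraints on commuting pairs appear in [K2]. Theorem 3 gives a quantitative version of the theorem of [K1], by a different method.

Define the distortion function
$$D(r)=\sup\{\|\varphi\|:\varphi\in\mathrm{Ham},\ e(\varphi)\le r\}.$$

**Corollary 4.** *Let $M$ be symplectically aspherical, and suppose $\langle a,b\rangle\ne0$ for some $a$ and some essential $b$. Then $D(r)\asymp r^2$ as $r\to\infty$. Moreover, no right-invariant metric on $G$ restricts on Ham to a metric bi-Lipschitz equivalent to Hofer's. This applies to:*

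1. *$\Sigma\times N$, where $\Sigma$ has genus at least two and $N$ is symplectically aspherical or a point;*
2. *symplectically aspherical Kähler manifolds with $b_1>0$ and $\chi\ne0$;*
3. *symplectically aspherical Kähler manifolds of complex dimension two for which $\Gamma$ does not span $V$.*

With Theorem 2, this settles the bi-Lipschitz form of Banyaga's conjecture in real dimension two and for all symplectically aspherical Kähler surfaces. In these classes it holds if and only if $\Gamma$ spans $V$.

**Theorem 5.** *Let $M$ be a surface of genus at least two and area $A$, so that $\langle a,b\rangle=(a\cdot b)/A$. For all $f,g\in G$,*
$$\lim_{k\to\infty}\frac{\|[f^k,g^k]\|}{k^2}=\frac{|\mathrm{Flux}\,f\cdot\mathrm{Flux}\,g|}{A}.$$
*Moreover,*
$$\lim_{r\to\infty}\frac{D(r)}{r^2}=\mathcal I:=\sup\Big\{\Big|\tfrac12\oint\langle c,\dot c\rangle\,dt\Big| : c\text{ a loop of length}\le1\text{ in }V\Big\}.$$
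*For the $\ell^1$-norm of a symplectic basis of the intersection form, $\mathcal I=1/(16A)$. For the Hodge $L^2$-norm, $\mathcal I=1/(4\pi A)$.*

Thus the exponent in Theorem 1 and the constant in Theorem 3 are optimal. We do not decide whether $D$ is linear or quadratic on every closed manifold.

## 2. A filling estimate and the proof of Theorem 1

Set $\|\varphi\|=\infty$ for $\varphi\notin\mathrm{Ham}$, and put $d(f,g)=\|fg^{-1}\|$. Hofer's norm is invariant under conjugation by $G$. Hence $d$ is bi-invariant, and
$$d(f_1f_2,g_1g_2)\le d(f_1,g_1)+d(f_2,g_2).$$

Suppose symplectic fields $X_t$ and $X_t+\xi_{h_t}$ have flows $\rho_t$ and $\varphi_t$. Then $\rho_t^{-1}\varphi_t$ is generated by the Hamiltonian $h_t\circ\rho_t$; this is the decomposition used in [B2, T2]. Therefore
$$d(\varphi_1,\rho_1)\le\int_0^1\operatorname{osc}h_t\,dt. \tag{1}$$

For a piecewise smooth path $c$ in $V$, let $P(c)$ be the time-one map of $X_{\dot c(t)}$. Concatenation of paths corresponds to composition of maps.

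The next lemma refines Banyaga's two-parameter computation. It holds for any linear map $v\mapsto X_v$ from a finite-dimensional space to the symplectic vector fields.

**Lemma 6.** *Let $c_s(t)=c(s,t)$ be a homotopy of paths with fixed ends, smooth between finitely many fixed values of $t$. Then*
$$d(P(c_0),P(c_1))\le\int_0^1\!\!\int_0^1\operatorname{osc}\,\omega(X_{\partial_sc},X_{\partial_tc})\,ds\,dt .$$

*Proof.* Put $X=X_{\partial_tc}$ and $Y=X_{\partial_sc}$, so that $\partial_sX=\partial_tY$. Let $\rho_{s,t}$ be the flow of $X$ in $t$, and put $W=\partial_s\rho\circ\rho^{-1}$. Equality of the mixed derivatives of $\rho$ gives $\partial_tW+[X,W]=\partial_sX$. Therefore
$$\partial_t\big(\rho_{s,t}^*(W-Y)\big)=-\rho_{s,t}^*[X,Y].$$
We have $W=Y=0$ at $t=0$, and $Y=0$ at $t=1$. So the path $s\mapsto P(c_s)$ is generated by
$$W_{s,1}=-(\rho_{s,1})_*\int_0^1\rho_{s,t}^*[X,Y]\,dt .$$
The field $[X,Y]$ has Hamiltonian $\omega(Y,X)$. Composition with a diffeomorphism preserves oscillation, and the estimate follows. ∎

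Put $\kappa=\max_{|u|,|v|\le1}\operatorname{osc}\omega(X_u,X_v)$. Let $c$ be a path of length $L$ starting at $0$. Close it up by a straight segment and contract the resulting loop radially. The segment contributes nothing in Lemma 6. Since $|c(t)|\le\int_0^t|\dot c|$, we get
$$d\big(P(c),\exp X_{c(1)}\big)\le\frac\kappa2\int_0^1|c|\,|\dot c|\,dt\le\frac{\kappa L^2}{4}. \tag{2}$$

*Proof of Theorem 1.* Choose a basis $v_1,\dots,v_m$ of $V$ whose first $k$ vectors form a $\mathbb Z$-basis of $\Gamma$. Put $f_i=\exp X_{v_i}$, so that $f_i\in\mathrm{Ham}$ for $i\le k$.

For $\gamma=\sum n_iv_i\in\Gamma$, apply (2) to the polygonal path with edges $n_iv_i$. This gives $\|\exp X_\gamma\|\le C(|\gamma|+|\gamma|^2)$, with $C$ independent of $\gamma$. Since $\Gamma$ is discrete,
$$\lambda=\sup_{0\ne\gamma\in\Gamma}\|\exp X_\gamma\|/|\gamma|^2$$
is finite. (Put $\lambda=0$ if $\Gamma=0$.) Let $K=\kappa/4+\lambda$. By (2),
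$$\|P(c)\|\le K\operatorname{length}(c)^2\quad\text{for every path $c$ from $0$ to a point of $\Gamma$}. \tag{3}$$

Take an isotopy to $\varphi\in\mathrm{Ham}$, generated by $X_{\dot c(t)}+\xi_{h_t}$ with $c(0)=0$. Its flux $c(1)$ lies in $\Gamma$. Its length is $\ell=L+S$, where $L$ is the length of $c$ and $S=\int\operatorname{osc}h_t\,dt$. By (1),
$$\|\varphi\|\le S+\|P(c)\|. \tag{4}$$
Hence $\|\varphi\|\le S+KL^2\le\max\{1,K\ell\}\,\ell$. Now let $\ell\to e(\varphi)$. The inequality $e\le\|\cdot\|$ is immediate from the definition. ∎

Theorem 1 contains Banyaga's theorem, because Hofer's norm is nondegenerate and $e(\varphi)\ge\operatorname{dist}(\mathrm{Flux}\,\varphi,\Gamma)$.

## 3. Proof of Theorem 2

Keep the $v_i$ and $f_i$ of Section 2.

**Lemma 7.** *There is a constant $C$ with the following property. For every path $c$ of length $L$ from $0$ to a point of $\Gamma$, there is a word $w$ in the $f_i^{\pm1}$ such that:*

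- *$w$ has at most $C(L+1)$ letters;*
- *each $f_i$ with $i>k$ has total exponent zero in $w$;*
- *$d(P(c),w)\le C(L+1)$.*

*Proof.* Cut $c$ into $N\le L+1$ arcs $c_j$ of length at most one, with $c_j$ running from $p_{j-1}$ to $p_j$. Choose points $q_j\in\bigoplus\mathbb Zv_i$ at uniformly bounded distance from $p_j$, with $q_0=0$ and $q_N=c(1)$.

Put $\sigma_j=\exp X_{q_j-p_j}$. Write $q_j-q_{j-1}=\sum_i n_{ij}v_i$ and put $w_j=\prod_if_i^{n_{ij}}$. This word has a bounded number of letters.

The element $w_j^{-1}\sigma_jP(c_j)\sigma_{j-1}^{-1}$ is $P$ of a loop of bounded length. By (2), its Hofer norm is bounded. Take $w=w_N\cdots w_1$. In the product the $\sigma_j$ cancel, and bi-invariance of $d$ gives the estimate. ∎

Consider the property

**(L)** There is $C$ with $\|P(c)\|\le C\operatorname{length}(c)$ for all paths $c$ from $0$ to $\Gamma$.

Since $e(P(c))\le\operatorname{length}(c)$, (a) implies (L). By (4), (L) implies both (a) and (b). Taking $\nu$ to be the rescaled Hofer-like norm shows that (b) implies (c).

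By (3), property (L) always holds for paths of length at most one. So, by Lemma 7, it suffices for (L) to bound $\|w\|$ linearly in the number of letters of $w$.

Under (c), such a bound follows from $\|w\|\le\nu(w)$ and subadditivity, because there are only finitely many different letters.

Finally, suppose $k\ge m-1$. Deleting a letter $f_i^{\pm1}$ with $i\le k$ moves $w$ a distance $\|f_i\|$. After all such letters are deleted, what remains is the identity. This again gives a linear bound. ∎

## 4. Proof of Theorem 3

Estimating commutators by the curvature of a connection goes back to the K-area method of Gromov, Polterovich and Entov; see [En]. Here the connection is not Hamiltonian, and $\langle a,b\rangle$ appears as an extra term in the energy identity.

We use three known facts about a closed symplectically aspherical manifold.

- **(F1)** The orbits of a Hamiltonian loop are contractible. This follows from Floer's existence theorem for contractible orbits.
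- **(F2)** If a mean-zero Hamiltonian $k_\theta$ generates a loop, then each of its orbits $y$ has zero action [Sc]:
$$\mathcal A_k(y):=\int_{\rm cap}\omega+\int_0^1k_\theta(y(\theta))\,d\theta=0 .$$
Here the cap is any disc bounded by $y$.
- **(F3)** Floer–Novikov homology over $\mathbb Z_2$ is defined for a generic isotopy of flux $b$ [LO]. Its rank is the sum of the Novikov Betti numbers of $b$ [Le, §3].

We need only that this homology is nonzero. When $\chi(M)\neq0$, as in Theorem 5, this does not require the rank computation: the signed count of contractible orbits is $\chi(M)$.

### 4.1 Reductions

The isotopy $[f_t,g_t]$ has zero flux. So, up to homotopy, it differs from any Hamiltonian isotopy to $[f,g]$ by a Hamiltonian loop. By (F1), the lifts of the two isotopies to a finite cover have the same endpoint. Lifting preserves Hofer length and the pairing $\langle\cdot,\cdot\rangle$. We may therefore assume $H_*(M;\Bbbk_b)\ne0$.

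Since $g\in\exp(X_b)\cdot\mathrm{Ham}$, it is the time-one map of a 1-periodic symplectic field $X^\infty_t$ whose class is $b$ for every $t$. A small Hamiltonian perturbation changes $\|[f,g]\|$ arbitrarily little. So we may assume that $X^\infty$ is nondegenerate and regular for a compatible almost complex structure $J$.

### 4.2 The energy identity

Let $Z=\mathbb R\times\mathbb R/\mathbb Z$, with complex coordinate $z=s+it$. A *connection* is a 1-form $\mathcal X=Y\,ds+X\,dt$ on $Z$ with values in symplectic vector fields. Its curvature is
$$(\partial_sX-\partial_tY+[Y,X])\,ds\wedge dt .$$
The curvature vanishes exactly when locally $\mathcal X=d\psi\circ\psi^{-1}$ for a map $\psi$ into $G$.

Write $[X]$ for the class of $\iota_X\omega$, and put
$$\eta=[Y]\,ds+[X]\,dt,\qquad\Theta=\tfrac12\langle\eta\wedge\eta\rangle=\langle[Y],[X]\rangle\,ds\wedge dt .$$
Call $\mathcal X$ *admissible* if $d\eta=0$ and $\mathcal X=X_t^\infty dt$ outside a compact set. Brackets of symplectic fields are Hamiltonian, so $d\eta=0$ says that the curvature takes values in Hamiltonian fields. Let $\Omega$ be the corresponding 2-form with values in mean-zero functions on $M$. Both $\Omega$ and $\Theta$ have compact support.

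On the universal cover $\widetilde M$, fix a compactly supported smooth function $\zeta$ whose deck translates sum to $1$. Each symplectic field on $M$ has a unique Hamiltonian $H$ on $\widetilde M$ with $\int\zeta H\,\omega^n=0$. For a Hamiltonian field on $M$, this is its mean-zero Hamiltonian.

Let $F,H,H^\infty$ be the Hamiltonians of $Y,X,X^\infty$ normalized in this way. The function $\partial_sH-\partial_tF-\omega(Y,X)$ generates the curvature, so it descends to $M$. By the normalization, its mean is $-\langle[Y],[X]\rangle$. Thus
$$\Omega-\Theta=\big(\partial_sH-\partial_tF-\omega(Y,X)\big)\,ds\wedge dt .$$

Consider maps $u:Z\to M$ whose loops $u(s,\cdot)$ are contractible and which solve
$$\partial_su-Y+J(\partial_tu-X)=0. \tag{5}$$
This equation is conformally invariant. Lift $u$ to $\widetilde M$ and expand $|\partial_su-Y|^2=\omega(\partial_su-Y,\partial_tu-X)$. The result is
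$$|\partial_su-Y|^2ds\wedge dt+\Omega(u)-\Theta=u^*\omega+d\big(F(u)\,ds+H(u)\,dt\big). \tag{6}$$

The energy $E(u)$ is the integral of the first term. A finite-energy solution converges as $s\to\pm\infty$ to lifted orbits $x_\pm$ of $X^\infty$. Put $\mathcal A(x)=\int_{\rm cap}\omega+\int_0^1H_t^\infty(x)\,dt$. Integrating (6) gives
$$\mathcal A(x_+)-\mathcal A(x_-)=E(u)+\int_Z\Omega(u)-\int_Z\Theta. \tag{7}$$

**Lemma 8.** *Let $\mathcal X$ be admissible, let $\delta>0$, and let $U\subset Z$ be an open disc. After an arbitrarily small Hamiltonian perturbation of $\mathcal X$ supported over $U$, equation (5) has a finite-energy solution with*
$$E(u)+\int_Z\Omega(u)<\int_Z\Theta+\delta .$$

*Proof.* The Floer–Novikov complex is generated by the lifts of contractible orbits to the cover with deck group $\pi_1(M)/\ker b$. The function $H^\infty_t$ descends to that cover. With our signs the differential increases $\mathcal A$. Chains are formal $\mathbb Z_2$-sums with finitely many terms below each action level.

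A generic Hamiltonian perturbation over $U$ makes all solutions of (5) regular. Indeed, a cokernel element annihilating all such variations vanishes on $U$, and hence everywhere by unique continuation.

By (7), the energy of a solution is at most its action difference plus a constant. There are no holomorphic spheres. These two facts give Gromov–Floer compactness, and the Fredholm and gluing theory are those of ordinary continuation maps [LO, Sa]. So counting solutions of index zero defines a chain map $\Phi$ of the completed complex.

The straight segment from $X_t^\infty dt$ to $\mathcal X$ consists of admissible connections. Along it, $\Omega$ and $\Theta$ are uniformly bounded and supported in a fixed compact set. So (7) gives the same energy bound uniformly. After a generic Hamiltonian perturbation of the segment, the parametrized count gives a chain homotopy from the identity to $\Phi$.

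Suppose every solution had $\mathcal A(x_+)-\mathcal A(x_-)\ge\delta$. Then $\sum_{j\ge0}\Phi^j$ would converge in the completed complex and invert $\mathrm{id}-\Phi$. But $\mathrm{id}-\Phi$ is null-homotopic, so the homology would vanish, contrary to (F3). Hence some solution has action difference less than $\delta$, and (7) gives the claim. ∎

### 4.3 A connection built from the commutator

Let $I=[0.4,0.6]$. Let $Y_s$, supported in $s\in I$, generate an isotopy to $f$ with flux $a$. Let $\tau_0:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ be a smooth map of degree one that equals $0$ outside $I$. Choose a smooth $\tau:Z\to\mathbb R/\mathbb Z$ equal to $\tau_0(t)$ for $0\le s\le1$ and to $t$ for large $|s|$. Put
$$\mathcal X_0=Y_s\,ds+X^\infty_\tau\,d\tau .$$
This connection is admissible, is flat outside $I\times I$, and has $\int_Z\Theta=\langle a,b\rangle$.

Let $B\supset I\times I$ be the disc of radius $1/4$ about $z_0=(1+i)/2$. Use conformal coordinates $z=z_0+\frac14e^{2\pi(r+i\theta)}$, $r\le0$, on $B$. Parallel transport around $\partial B$ is a symplectic isotopy, and its flux is zero because $d\eta=0$. Its endpoint $\varphi$ is conjugate to $[f,g]^{\pm1}$, so $\|\varphi\|=\|[f,g]\|$.

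Let $h_\theta$ be **any** mean-zero Hamiltonian generating $\varphi$. Reparametrize it to be supported in $\frac12<\theta<1$. The parallel transport is homotopic to a Hamiltonian isotopy. So there is a mean-zero $k_\theta$, supported in $0<\theta<\frac12$ and generating a loop, such that the flow of $k+h$ is homotopic with fixed ends to the parallel transport.

On $-1\le r\le0$ there is a flat connection equal to $\mathcal X_0$ near $r=0$ and to $\xi_{k_\theta+h_\theta}d\theta$ near $r=-1$. To see this, write both connections, on the universal covers of the two collars, as $d\psi\circ\psi^{-1}$ with
$$\psi(r,\theta+1)=\psi(r,\theta)\varphi .$$
The homotopy just mentioned extends $\psi$ smoothly across the strip with the same periodicity.

Let $\beta$ be a smooth nondecreasing function, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. For $T\ge1$, let $\mathcal X_T$ equal $\mathcal X_0$ outside $B$, and define it on $B$ as follows.

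| Region | $\mathcal X_T$ | $\Omega$ |
|---|---|---|
| $-1\le r\le0$ | the flat connection above | $0$ |
| $-2\le r\le-1$ | $(\xi_{k_\theta}+\beta(r+2)\xi_{h_\theta})\,d\theta$ | $\beta'(r+2)\,h_\theta\,dr\wedge d\theta$ |
| $-T-2\le r\le-2$ | $\xi_{k_\theta}\,d\theta$ | $0$ |
| $r\le-T-2$ | $\beta(r+T+3)\,\xi_{k_\theta}\,d\theta$ | $\beta'(r+T+3)\,k_\theta\,dr\wedge d\theta$ |

This connection vanishes near $z_0$, and it is smooth and admissible. Its form $\eta$ differs from that of $\mathcal X_0$ by a closed form supported in the interior of $B$. That difference is the differential of a function supported there. By Stokes' theorem, we still have $\int_Z\Theta=\langle a,b\rangle$.

### 4.4 Conclusion

Fix $\delta>0$, and apply Lemma 8 to $\mathcal X_T$ with $U$ disjoint from $B$. Take the perturbation so small that $\int_U\max_M|\Omega|\le\delta$. We obtain solutions $u_T$ with
$$E(u_T)+\int_Z\Omega(u_T)<\langle a,b\rangle+\delta. \tag{8}$$
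By the table, $\int_Z\max_M|\Omega|$ is bounded independently of $T$. Hence $E(u_T)\le C$.

It follows that for some $r_T\in[-T-2,-2]$, the loop $y_T=u_T(r_T,\cdot)$ satisfies
$$\int_0^1|\dot y_T-\xi_{k_\theta}(y_T)|^2\,d\theta\le C/T .$$
These loops are contractible and bounded in $W^{1,2}$. Along a sequence $T\to\infty$ they converge uniformly, and then in $W^{1,2}$, to an orbit of $k$. By (F2), $\mathcal A_k(y_T)\to0$.

On the disc $B_T=\{r\le r_T\}\cup\{z_0\}$ we have $\Theta=0$. So (6) gives
$$E(u_T|_{B_T})+\int_{B_T}\Omega(u_T)=\mathcal A_k(y_T).$$
Outside $B_T$ the energy is nonnegative, and
$$\int_{Z\setminus B_T}\Omega(u_T)\ge\int_0^1\min h_\theta\,d\theta-\delta\ge-\int_0^1\operatorname{osc}h_\theta\,d\theta-\delta .$$

Substitute these into (8). Let $T\to\infty$, and then $\delta\to0$. We obtain $-\langle a,b\rangle\le\int_0^1\operatorname{osc}h_\theta\,d\theta$. Since $h$ was arbitrary, $-\langle a,b\rangle\le\|[f,g]\|$.

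Finally, replace $f$ by $f^{-1}$. This changes the sign of $a$, and $[f^{-1},g]$ is conjugate to $[f,g]^{-1}$. So $\langle a,b\rangle\le\|[f,g]\|$ as well. ∎

## 5. Proof of Corollary 4

For $t>0$ put $\varphi_t=[\exp tX_a,\exp tX_b]$. The definition of $e$ and Theorem 3 give
$$e(\varphi_t)\le2t(|a|+|b|),\qquad\|\varphi_t\|\ge t^2|\langle a,b\rangle| .$$
With Theorem 1, this gives $D(r)\asymp r^2$. So condition (c) of Theorem 2 fails, which excludes the right-invariant metrics in the statement.

In case 1, take classes from $\Sigma$ with $a\cdot b\ne0$ and use (E2). On a Kähler manifold, $\langle\cdot,\cdot\rangle$ is nondegenerate by hard Lefschetz, so any nonzero essential class suffices. Case 2 thus follows from (E1).

For case 3, suppose that $q=b_1/2>0$ and that no nonzero class is essential. We must show that $\Gamma$ spans $V$.

By (E1), $\chi(M)=0$. Also $M$ contains no rational curves. By the Enriques–Kodaira classification [BHPV], $M$ is a torus, a bielliptic surface, or a minimal elliptic surface of Kodaira dimension one. We claim that $M$ has $q$ linearly independent holomorphic vector fields. This is classical for tori and bielliptic surfaces.

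In the remaining case, let $p:M\to C$ be the elliptic fibration. Since $\chi(M)=0$, all reduced fibres are smooth elliptic curves. By the canonical bundle formula, the base orbifold is hyperbolic. The group $\pi_1(M)$ surjects onto the orbifold group, which has a finite-index surface subgroup of genus at least two. By (E2), every class in $p^*H^1(C;\mathbb R)$ is essential. Hence $C$ is rational.

A holomorphic 1-form that vanishes on the general fibre is pulled back from $C$, and is therefore zero. So $q=1$, and a nonzero holomorphic 1-form $\alpha$ is nonzero on the general fibre. The integral of $i\alpha\wedge\bar\alpha$ over a fibre depends only on its homology class. Hence $\alpha$ restricts to a nonzero, and so nowhere vanishing, form on every reduced fibre. The reduced fibres form a holomorphic foliation. The tangent field on which $\alpha$ equals $1$ proves the claim.

Since $M$ has no rational curves, $\mathrm{Aut}_0(M)$ is a compact torus that maps with finite kernel to the Albanese torus [Fu]. By the claim, its real dimension is $b_1$. Its nonzero infinitesimal generators have no zeros, because they induce nonzero translation fields on the Albanese torus.

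Average $\omega$ over this torus. The result is a cohomologous Kähler form, which is isotopic to $\omega$ by Moser's theorem. So we may assume that the action is symplectic. Hamiltonian fields have zeros, so flux maps the Lie algebra of the torus injectively, hence isomorphically, to $V$. The circle subgroups therefore give elements of $\Gamma$ that span $V$. ∎

## 6. Proof of Theorem 5

Here $\Gamma=0$, and every class is essential by (E1).

Let $\mathcal W$ be the group generated by symbols $x_v$, $v\in V$, with relations $x_0=1$ and $x_{-v}=x_v^{-1}$. For a word $w=x_{v_1}\cdots x_{v_m}$ put
$$w(R)=\exp(RX_{v_1})\cdots\exp(RX_{v_m}),\qquad N(w)=\limsup_{R\to\infty}\frac{\|w(R)\|}{R^2}.$$
The function $N$ is symmetric, subadditive and conjugation invariant. So $\{N=0\}$ is a normal subgroup, and $N$ descends to the quotient $Q=\mathcal W/\{N=0\}$.

Call $w$ *closed* if $\sum v_i=0$. In that case put $\operatorname{ar}(w)=\frac12\sum_{i<j}\langle v_i,v_j\rangle$. Up to sign, this is $\frac12\oint\langle c,\dot c\rangle$ for the corresponding polygon $c$. For two closed words with $m$ letters each, Lemma 6 applied to the linear homotopy gives
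$$d(w(R),w'(R))\le\kappa R^2\max\Big\{\sum|v_i|,\sum|v_i'|\Big\}\sum|v_i-v_i'|. \tag{9}$$

Steps 1–3 show that every closed word satisfies
$$\lim_{R\to\infty}R^{-2}\|w(R)\|=|\operatorname{ar}(w)|. \tag{10}$$

**Step 1: triangles.** Put $\Delta(u,v)=x_ux_vx_{-u-v}$. We claim that
$$N(\Delta(u,v))\le\tfrac12|\langle u,v\rangle| .$$
By (9), it suffices to treat the dense set of pairs in which $u$ is a real multiple of a primitive integral class $u_0$.

Such a class is dual to a simple closed curve. This curve has an annular neighbourhood $(0,A')\times\mathbb R/\mathbb Z$, with $\omega=dx\wedge dy$ and $A'$ as close to $A$ as we wish. Given $\varepsilon>0$, we can therefore represent $u_0$ by $\alpha=\varrho(x)\,dx$, where $\varrho$ has compact support, integral one, and $0\le\varrho\le(1+\varepsilon)/A$.

Represent $v$ by a closed form $\alpha'$ that is a constant multiple of $dy$ on the support of $\alpha$. Then $\alpha\wedge\alpha'=(u_0\cdot v)\varrho\,\omega$. After scaling $\alpha$, we obtain symplectic fields $X'_u,X'_v$ of classes $u,v$ with
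$$\operatorname{osc}\omega(X_u',X_v')\le(1+\varepsilon)|\langle u,v\rangle| .$$

By (1), replacing $X_u,X_v,X_{u+v}$ by $X'_u,X'_v,X'_u+X'_v$ moves $\Delta(u,v)(R)$ a distance $O(R)$. Now apply Lemma 6 to the linear map $(p,q)\mapsto pX_u'+qX_v'$, contracting a triangle of Euclidean area $R^2/2$. This gives
$$\|\Delta(u,v)(R)\|\le\tfrac12(1+\varepsilon)R^2|\langle u,v\rangle|+O(R),$$
and the claim follows. In particular,
$$x_ux_v=x_{u+v}\ \text{ in }Q\quad\text{whenever }\langle u,v\rangle=0. \tag{11}$$

**Step 2: a closed word is determined in $Q$ by its area.** We use a second symplectic plane, as in the filling arguments for higher Heisenberg groups; compare [Al].

Write $V=\bigoplus V_i$ as a sum of symplectically orthogonal planes. There are at least two of them. By (11), letters from different planes commute in $Q$, and each $x_v$ is the product of the letters given by the components of $v$.

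Let $\tau:V_i\to V_j$, with $j\ne i$, be a linear anti-symplectic isomorphism. Its graph is isotropic. So for a closed word $w=\prod x_{v_l}$ with letters in $V_i$, relation (11) gives
$$w\cdot\tau(w)=\prod x_{v_l+\tau v_l}=1\quad\text{in }Q .$$
Thus $w$ can be written with letters from $V_i$ alone, and also with letters from $V_j$ alone. It therefore commutes with the letters of every plane, and is central.

Any two triangles of opposite nonzero areas, one in $V_i$ and one in $V_j$, are related by such a map $\tau$. So they are mutually inverse in $Q$. Also $\Delta(u,v)^{-1}=\Delta(u+v,-v)$ is a triangle in the same plane with the opposite area. It follows that all triangles of area $s$, in any of the planes $V_i$, represent a single central element $z(s)$. By (11), $z(0)=1$.

For $u,v$ in one plane we therefore have
$$x_ux_v=z\big(\tfrac12\langle u,v\rangle\big)\,x_{u+v}. \tag{12}$$
Computing $x_ux_vx_{\mu v}$ in two ways gives $z(s)z(\mu s)=z((1+\mu)s)$. So $z$ is a homomorphism. Multiplying over the planes shows that (12) holds for all $u,v\in V$. Hence every closed word $w$ equals $z(\operatorname{ar}(w))$ in $Q$.

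**Step 3: proof of (10).** By Step 2, a closed word $w$ equals a triangle of the same area in $Q$. Step 1 then gives $N(w)\le|\operatorname{ar}(w)|$.

It also equals a commutator $[x_u,x_v]$ with $\langle u,v\rangle=\operatorname{ar}(w)$. By Theorem 3,
$$\|w(R)\|=\|[\exp RX_u,\exp RX_v]\|+o(R^2)\ge R^2|\operatorname{ar}(w)|+o(R^2).$$
This proves (10).

**Step 4: the two limits.** Let $f,g$ have fluxes $a,b$. By bi-invariance, $d(f^k,\exp kX_a)\le k\,d(f,\exp X_a)=O(k)$, and likewise for $g$. The first limit follows from (10) for $w=[x_a,x_b]$.

If $w$ is closed and $\sum|v_i|\le1$, then $e(w(r))\le r$. The supremum $\mathcal I$ can be computed using polygons. So (10) gives $\liminf D(r)/r^2\ge\mathcal I$.

Conversely, let $\varphi\in\mathrm{Ham}$ satisfy $e(\varphi)\le r$, and put $R=r+1$. By (4), $\|\varphi\|\le R+\|P(c)\|$ for a loop $c$ of length at most $R$. Cut $c$ into $m$ arcs of equal length, and replace each arc by its chord. By (2), this moves $P(c)$ a distance at most $\kappa R^2/(4m)$. The result is $w(R)$ for a closed $m$-letter word $w$ with $\sum|v_i|\le1$.

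These words form a compact family. By (9), the convergence in (10) is uniform on it. Hence
$$\limsup_{r\to\infty}D(r)/r^2\le\mathcal I+\kappa/(4m).$$
Letting $m\to\infty$ proves the second limit.

**Step 5: the two constants.** Suppose the coordinates of a planar loop have total variations $L_x$ and $L_y$. Then $\operatorname{osc}x\le L_x/2$, so
$$\Big|\oint x\,dy\Big|\le\frac{L_xL_y}{4}\le\frac{(L_x+L_y)^2}{16},$$
with equality for a coordinate square. Summing over the planes of a symplectic basis gives $\mathcal I=1/(16A)$ for its $\ell^1$-norm.

With the Hodge norm, the Hodge star makes $V$ a Hermitian space whose symplectic form is the intersection form. There a loop of length $L$ has symplectic area at most $L^2/(4\pi)$, with equality for a circle in a complex line. So $\mathcal I=1/(4\pi A)$. ∎
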